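\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem{theoremext}{Theorem}
\renewcommand{\thetheoremext}{\Alph{theoremext}}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newenvironment{claims}{\begin{enumerate}[topsep=2pt,itemsep=0pt,label=\textnormal{\textbf{(\alph*)}}]}{\end{enumerate}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\Ad}{\operatorname{Ad}}
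\newcommand{\adj}{\operatorname{adj}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\END}{\hfill$\vartriangleleft$}

\title{Surfaces of double translation in the rotation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the analytic surfaces in $\SO$ that are a pointwise product of two curves in two
different ways. This solves the problem of doubly decomposable motions, which goes back to Koenigs,
for spherical motions. It is also the counterpart in elliptic geometry of Lie's theorem on surfaces
of double translation. Apart from cylinders, there are exactly two families: products of two conics
of half-turns and products of two coaxial helices. An algebraic surface that is not a cylinder has at
most two decompositions. We also show that the multiplication map of two real algebraic curves
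other than lines is birational modulo a finite group of symmetries.

\medskip\noindent
{\bf Keywords:} quaternions, translation surfaces, elliptic geometry, spherical kinematics,
Hodge index theorem

\noindent
{\bf MSC2020:} 53A17, 53A60, 14J26, 14C17
\end{abstract}

\tableofcontents

\section{Introduction}

We answer two questions on pointwise products $A\cdot B$ of curves in the rotation group $\SO$.
Precise versions are given in \S\ref{sec:bir} and \S\ref{sec:cls}.
\begin{enumerate}[itemsep=0pt]
\item \emph{Does a general point of $A\cdot B$ determine its two factors?}
\item \emph{Which surfaces have two different decompositions $A\cdot B=C\cdot D$?}
\end{enumerate}
In kinematic terms, the second question asks for all closed chains of four bodies with a common fixed
point such that the chain has two degrees of freedom, while each body has one degree of freedom
relative to its neighbors.

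For real algebraic curves other than lines, the answer to the first question is positive up to the
evident symmetries (Theorem~\ref{thm:bir}). We answer the second question for algebraic curves in
Theorem~\ref{thm:alg} and for arbitrary analytic arcs in Theorem~\ref{thm:ana}:
{\it a surface with two decompositions is
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item a cylinder ruled by Clifford parallels, or
\item a product of two conics of half-turns that span a pencil containing the absolute conic, or
\item a surface of revolution that is a product of two coaxial helices.
\end{itemize}}
We do not treat the corresponding problem for motions of Euclidean space without a fixed point.

\subsection{State of the art}

Lie \cite{lie} showed that the nondegenerate surfaces of double translation in the commutative group
$\C^3$ come from abelian integrals on plane quartics; see \cite{theta} for a modern account.
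Decomposable and doubly decomposable two-parameter motions were considered by Koenigs
\cite{koe11,koe13}. The local theory of two-parameter motions is developed in \cite{poli,karger},
and Karger \cite{karger} gives conditions for the existence of one decomposition.
To our knowledge, the spherical motions with two decompositions have not been classified, even for
algebraic curves.

Products of two circles in the unit quaternions are well understood by the work of Skopenkov and
Krasauskas \cite{sk}, Lubbes \cite{lubbes}, and Frischauf, Lubbes and Schr\"ocker \cite{fls}.
Products of general curves are studied under curvature assumptions in \cite{hanhou,fds}.

Two classifications are close to ours. Adler, Bobenko and Suris \cite{abs} classify the quadrirational
maps of $\P^1\times\P^1$, and their construction with pencils of conics underlies our
Example~\ref{exm:conic}. In our problem the curves are not assumed to be rational, and the change of
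parameters need not be birational or even algebraic. Glutsyuk \cite{gl14,gl17} classifies the complex
planar billiards with an open set of quadrilateral orbits. This is the planar analogue of the special
case in which all four curves consist of involutions.

We use several ideas from these and related works. As in \cite{fls}, we read off factors from the
generators of the null quadric, and we count orders of vanishing as in bond theory \cite{bonds}.
The reduction of birationality to a quadrilateral with two coinciding neighbors, and the proof of
rationality by means of exceptional curves, have planar predecessors in \cite{gl14}.

\subsection{The birationality theorem}
\label{sec:bir}

Let $\P^3$ be the projectivization of the complex quaternions $\langle1,\qi,\qj,\qk\rangle_\C$, and
write $\ii$ for the imaginary unit of $\C$. The \emph{null quadric} consists of the points of norm
zero. Its complement is the group $G=\mathrm{PGL}_2(\C)$. The real points of $\P^3$ form the
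subgroup $\SO$, which is elliptic 3-space. The real lines are the cosets of one-parameter subgroups.

Whenever we speak of \emph{curves} as factors of a product, we mean irreducible algebraic curves in
$\P^3$ that have infinitely many real points and \emph{are not lines}. The Zariski closure
$A\cdot B$ of the pointwise product of two curves is a surface, and we call $(A,B)$ a
\emph{decomposition} of this surface. Its \emph{symmetry group}
\[
\Gamma(A,B):=\{h\in G\mid Ah=A,\ hB=B\}
\]
is finite (see Lemma~\ref{lem:null}) and acts on $A\times B$ by $(x,y)\mapsto(xh^{-1},hy)$.
We call $(A,B)$ \emph{proper} if a general fiber of the multiplication map
$A\times B\dashrightarrow A\cdot B$ is a single orbit.

\begin{theorem}
\label{thm:bir}
Every pair of curves is proper.
\end{theorem}

\subsection{The classification theorems}
\label{sec:cls}

For $x,y,h\in\SO$, we call the pair $(A,B)$ \emph{equivalent} to $(Ah,h^{-1}B)$ and
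\emph{congruent} to $(xAh,h^{-1}By)$.

Given real numbers $e_1<e_2<e_3$ and $\lambda\in(e_1,e_3)\setminus\{e_2\}$, let
\[
Q_\lambda:=\{x_1\qi+x_2\qj+x_3\qk\mid (e_1-\lambda)x_1^2+(e_2-\lambda)x_2^2+(e_3-\lambda)x_3^2=0\}.
\]
We call $(Q_\lambda,Q_\mu)$ a \emph{conic pair} if $\lambda\neq\mu$.
Given $r>0$ and $\rho\in(0,\pi/2)$, let
\[
A_\rho:=\{e^{r\theta\qi}\,e^{\rho\qj}\,e^{\theta\qi}\mid\theta\in\R\},\qquad
B_\rho:=\{e^{\theta\qi}\,e^{\rho\qj}\,e^{r\theta\qi}\mid\theta\in\R\}.
\]
We call $(A_\rho,B_\sigma)$ a \emph{helix pair of ratio $r$} if $\rho\neq\sigma$.
The helices are algebraic exactly when $r$ is rational, and then we identify them with their Zariski
closures.

\begin{theorem}
\label{thm:alg}
A surface has at most two decompositions up to equivalence. The surface $A\cdot B$ has two if and only
if $(A,B)$ is congruent to a conic pair or to a helix pair of rational ratio.
\end{theorem}

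In both cases the second decomposition is obtained by exchanging two parameters.

\begin{example}
\label{exm:conic}
We have $Q_\lambda\cdot Q_\mu=Q_\mu\cdot Q_\lambda$. Indeed, the line through real points
$x\in Q_\lambda$ and $y\in Q_\mu$ meets these conics again in points $x'$ and $y'$. After a
conjugation, this line is $\{e^{\theta\qi}\qj\}$. The equations of the two conics restrict to
$\cos(2\theta-\theta_0)=\text{const}$ with the same $\theta_0$. Hence
$\theta_x+\theta_{x'}\equiv\theta_y+\theta_{y'}$ modulo $\pi$, and in $\P^3$ we get
\[
xy=e^{(\theta_x-\theta_y)\qi}=e^{(\theta_{y'}-\theta_{x'})\qi}=y'x'.
\]
The decompositions are inequivalent, since no right translation other than the identity preserves the
plane of pure quaternions.\END
\end{example}

\begin{example}
\label{exm:helix}
We have $A_\rho\cdot B_\sigma=A_\sigma\cdot B_\rho$ for every ratio $r$. The linear map $T$ that fixes
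$1,\qi,\qj$ and negates $\qk$ reverses products, so it sends the left side to the right side.
The left side is invariant under conjugation by all $e^{\theta\qi}$, and $T$ preserves each orbit of
these conjugations. This proves the identity. The decompositions are inequivalent, because every
rotation in $A_\rho h$ sends the axis $h^{-1}\qi h$ to a vector at angle $2\rho$ from $\qi$.
Here the two axes and their relative orientation are determined by the helix and the condition
$r>0$.\END
\end{example}

In $\R^3$, a curve $C$ and its reflection $-C$ have the same difference surface. In $\SO$ there is no
such ambiguity.

\begin{corollary}
\label{cor:torelli}
If two curves satisfy $C^{-1}\cdot C=D^{-1}\cdot D$, then $D=hC$ for some $h\in\SO$.
\end{corollary}

An \emph{arc} is a regular real analytic curve germ in $\SO$ that is not contained in a line.

\begin{theorem}
\label{thm:ana}
Suppose that four arcs satisfy $A(s)B(t)=C(u)D(v)$, where $(s,t)\mapsto(u,v)$ is a local analytic
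diffeomorphism, and that $C(u)^{-1}A(s)$ is not constant. Then each of $(A,B)$ and $(C,D)$ is congruent
to a pair of arcs of a conic pair or of a helix pair.
\end{theorem}

\begin{remark}
Lines are excluded because they only give cylinders. Suppose that a surface is invariant under left
multiplication by the group $e^{\theta X}$; the case of right multiplication is symmetric. The surface
is then the product of this group with any transversal curve. It is not a product $C(u)D(v)$ of two
arcs. Otherwise $z=\Ad(C^{-1})X$ would lie in the span of $c=C^{-1}C'$ and $d=D'D^{-1}$ for all
$u,v$. As $C$ and $D$ are not lines, $c$ and $z$ would span a fixed plane, namely the span of all
$d(v)$. But $z'=-[c,z]$ is normal to this plane.\END
\end{remark}

\subsection{Overview}

In \S\ref{sec:null}, we attach multiplicities to the points where a curve meets the null quadric.
In \S\ref{sec:loop}, we encode two decompositions as a surface with four fibrations and bound the
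number of these points by the Hodge index theorem. In \S\ref{sec:proper}, a ramification formula shows
that this bound is attained if both decompositions are proper. We deduce Theorem~\ref{thm:bir} in
\S\ref{sec:pbir} and Theorem~\ref{thm:alg} in \S\ref{sec:palg}. In \S\ref{sec:pana}, we reduce
Theorem~\ref{thm:ana} to the algebraic case.

\section{Null points}
\label{sec:null}

We identify complex quaternions with $2\times2$ matrices in such a way that $\qi$ is diagonal. The norm
becomes the determinant, and $G$ acts on $\P^1$. Complex conjugation on $\P^3$ is compatible with the
antipodal map $k\mapsto\bar k$ of $\P^1$, which has no fixed points. We identify the Lie algebra of $G$
with $(\C^3,\times)$ and write $|c|^2=c\cdot c$ for the bilinear square.

We denote a curve $C$ and its normalization by the same letter. Locally, the map $g\colon C\to\P^3$ is
given by a nowhere vanishing holomorphic matrix, which we also call $g$. A point $p\in C$ is
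\emph{null} if $g(p)$ has rank one. Choose a vector $k_p$ spanning $\ker g(p)$ and a nonzero covector
$w_p$ annihilating $\im g(p)$, and put
\[
m_p:=\ord_p\det g,\qquad \alpha_p:=\ord_p(w_p\,g),\qquad \beta_p:=\ord_p(g\,k_p).
\]
We have $1\le\alpha_p,\beta_p\le m_p$ and $\sum m_p=2\deg C$. Null points come in conjugate pairs with
antipodal images and antipodal kernels. The curve $C^{-1}$ is given by the adjugate matrix $\adj g$.
Passing to it exchanges images with kernels and $\alpha$ with $\beta$.

\begin{lemma}
\label{lem:null}
Let $C$ be a curve of degree $d$.
\begin{claims}
\item For each $k\in\P^1$, the map $gk\colon C\to\P^1$ is not constant.
\item Only finitely many $h\in G$ satisfy $Ch=C$ or $hC=C$. The product of two curves is a surface.
If $Ch$ is again real, then $h\in\SO$.
\item The sum of the $\alpha_p$ over the null points with a given image is less than $d$.
The same holds for the $\beta_p$ and a given kernel.
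\item If $p\neq q$ are null points, then $w_p\,g\,k_q\neq0$ and $\alpha_p+\beta_q\le d$.
\end{claims}
\end{lemma}

\begin{proof}
(a) If $gk=k'$ identically, then also $g\bar k=\bar k'$, and $C$ is a line.

(b) An infinite stabilizer contains a connected subgroup of dimension one, and $C$ is a coset of it.
Such a subgroup fixes a point of $\P^1$, which contradicts (a). If $C\cdot D$ were a curve, then $D$
would have an infinite stabilizer. If $Ch$ is real, then $h\bar h^{-1}$ stabilizes $C$. This element is
represented by a positive definite Hermitian matrix and has finite order, so it is trivial.

(c), (d) The entries of $g$ are sections of a line bundle of degree $d$. By (a), the two entries of $gk$
have fewer than $d$ common zeros, and $w_pgk_q$ is a nonzero section. The latter vanishes to order at
least $\alpha_p$ at $p$ and at least $\beta_q$ at $q$. For the statement on images, use $C^{-1}$.
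\end{proof}

\section{Loops of four curves}
\label{sec:loop}

A \emph{loop} consists of curves $C_1,\dots,C_4$ and an irreducible surface in
$C_1\times\dots\times C_4$ on which
\[
g_1g_2g_3g_4=1\quad\text{in }G,
\]
and which dominates each $C_i\times C_{i+1}$. Indices are taken modulo 4. We write $\Sigma$ for the
normalization of this surface, $x_i\colon\Sigma\to C_i$ for the projections, and $d_i=\deg C_i$.
Cyclic shifts of a loop are loops, and so is the \emph{reversed} loop
$(C_3^{-1},C_2^{-1},C_1^{-1},C_4^{-1})$.

\begin{lemma}
\label{lem:loop}
If an irreducible surface in $C_1\times\dots\times C_4$ satisfies $g_1g_2g_3g_4=1$ and dominates both
$C_1\times C_2$ and $C_3\times C_4$, then it is a loop or $g_2g_3$ is constant on it.
\end{lemma}

\begin{proof}
Suppose that $x_2$ and $x_3$ are algebraically dependent. Then $h=g_2g_3$ is constant on each component
of a general fiber of $x_2$, and therefore $C_1h=C_4^{-1}$. By Lemma~\ref{lem:null}(b), $h$ takes only
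finitely many values. The case of $x_4$ and $x_1$ is symmetric.
\end{proof}

In particular, inequivalent decompositions $(A,B)$ and $(C,D)$ of one surface yield a loop
$(A,B,D^{-1},C^{-1})$.

The next lemma rests on a rank argument of the same kind as the abc-Lemma of \cite{abc}; see also
\cite[\S2]{fls}.

\begin{lemma}
\label{lem:div}
Let $\Delta\subset\Sigma$ be a prime divisor on which $x_4$ is not constant, and let
$\nu_i:=\ord_\Delta\det g_i$.
\begin{claims}
\item We have $\nu_2=\nu_1+\nu_3$.
\item If $\nu_1>0$, then $\ker g_1=\im g_2$ on $\Delta$, and the matrix $g_1g_2$ vanishes to order
exactly $\nu_1$.
\item If $\nu_1>0$ and $\nu_3=0$, then $x_3$ is not constant on $\Delta$.
\end{claims}
\end{lemma}

\begin{proof}
The matrix $g_3g_4g_1$ does not vanish on $\Delta$. Otherwise $x_1$ and $x_3$ would be null points, and
$g_4$ would map the fixed line $\im g_1$ to the fixed line $\ker g_3$, contrary to
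Lemma~\ref{lem:null}(a). Hence
\[
\adj g_2=\varepsilon\,g_3g_4g_1
\]
with a unit $\varepsilon$ at the generic point of $\Delta$. Taking determinants gives (a). Comparing
kernels gives the first part of (b). The second part holds because $g_1g_2$ is a unit times
$(\det g_2/\det g_3)\,g_4^{-1}\adj g_3$. In the situation of (c), comparing images gives
$\ker g_2=g_3g_4(\im g_1)$, so a constant $x_3$ contradicts Lemma~\ref{lem:null}(a).
\end{proof}

On each prime divisor of $\Sigma$ some $x_i$ is not constant, so Lemma~\ref{lem:div} and its reversed
version apply after a cyclic shift. Let $E_i$ be the Weil divisor whose coefficients are
$\min(\nu_i,\nu_{i+1})$. It is the divisor along which $g_ig_{i+1}$ vanishes, it is contracted by $x_i$
and by $x_{i+1}$, and
\begin{equation}
\label{eq:E}
\operatorname{div}\det g_i=E_{i-1}+E_i.
\end{equation}
For a null point $q$ of $C_i$ or $C_{i+1}$, we write $E_i^q$ for the part of $E_i$ over $q$.

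We use the following standard facts; see \cite{mumford}, \cite[Theorem~V.1.9]{hart} and
\cite[\S4.3]{fulton}.

\begin{theoremext}
\label{thm:A}
Let $\pi\colon\tilde\Sigma\to\Sigma$ be a resolution of a normal projective surface.
\begin{claims}
\item The intersection form is negative definite on the exceptional curves. Each Weil divisor $E$ has a
unique rational pull-back $\pi^*E$ orthogonal to them, and $E\cdot E':=\pi^*E\cdot\pi^*E'$ does not
depend on $\pi$.
\item On numerical classes orthogonal to a class of positive square, the form is negative definite.
\item Let $\tilde\Sigma\to Y$ be a morphism of degree $\delta$ onto a smooth surface, and let $I$ be an
ideal supported at a point of $Y$ with $I\mathcal O_{\tilde\Sigma}=\mathcal O(-\hat E)$. Then
$-\hat E^2=\delta\,e(I)$. The multiplicity $e(I)$ is at most the local intersection number of any two
elements of $I$.
\end{claims}
\end{theoremext}

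Let $L_i$ be the pull-back of the hyperplane class of $C_i$, so that $L_i^2=0$ and a fiber of $x_i$ has
class $L_i/d_i$. By \eqref{eq:E}, we have the numerical equivalence $L_1+L_3\equiv L_2+L_4$.
Intersecting it with each $L_i$ gives
\begin{equation}
\label{eq:l}
l:=L_1L_2=L_3L_4>0,\qquad l':=L_2L_3=L_4L_1>0,\qquad L_1L_3=L_2L_4=l+l'.
\end{equation}

A \emph{block partition for $E_1$} is a partition of the null points of $C_1$ and $C_2$ with two
properties. First, within a block, all kernels of points of $C_1$ and all images of points of $C_2$
equal one line, the \emph{direction} of the block. Second, each component of $E_1$ lies over two points
of the same block. By Lemma~\ref{lem:div}(b), the partition \emph{by directions} is a block partition.
For a null point $q\in C_2$, let $M_q$ be the sum of the $m_{q'}$ over all $q'\in C_2$ in its block.

\begin{proposition}
\label{prp:hodge}
Every block partition for $E_1$ satisfies
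\begin{equation}
\label{eq:hodge}
\sum_{q\in C_2\text{ null}}\frac{m_q^2}{\alpha_qM_q}\le2+\frac{2l}{l'}.
\end{equation}
\begin{claims}
\item If equality holds, then $-(E_1^q)^2=l\alpha_qM_q/d_2^2$ for all $q$.
\item If equality holds for the partition by directions, then $C_1\neq C_2^{-1}$.
\item If two loops have the same $C_1,C_2$, and both attain equality for the partition by directions,
then their pairs $(C_3,C_4)$ are equivalent.
\end{claims}
\end{proposition}

\begin{proof}
For null points $p\in C_1$ and $q\in C_2$, equations \eqref{eq:E} and \eqref{eq:l} give
\[
E_1^p\cdot L_4=m_pl'/d_1,\qquad E_1^q\cdot L_3=m_ql'/d_2.
\]
The part of $E_1$ over one block is orthogonal to $L_2-L_1\equiv L_3-L_4$. Hence the $m_p$ in the block
of $q$ add up to $d_1M_q/d_2$.

Let $p$ and $q$ be in the same block, with local parameters $s$ and $t$, and let $I$ be the ideal
generated at $(p,q)$ by the entries of $g_1g_2$. It contains $s^{m_p}$, because
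$(\adj g_1)g_1g_2=(\det g_1)g_2$. Modulo $s$ it is generated by $t^{\alpha_q}$. Thus
$e(I)\le m_p\alpha_q$. On a resolution that makes $I$ invertible, its divisor has the form
$\hat E^{pq}=\pi^*E^{pq}+W$, where $E^{pq}$ is the part of $E_1$ over $(p,q)$ and $W$ is exceptional.
The map $\Sigma\to C_1\times C_2$ has degree $l/(d_1d_2)$. We apply Theorem~\ref{thm:A}(a),(c) and sum
over $p$ to obtain
\begin{equation}
\label{eq:eq}
e_q:=-(E_1^q)^2\le l\alpha_qM_q/d_2^2 .
\end{equation}
Equality forces $W=0$ for all $p$ in the block of $q$.

The divisors $E_1^q$ are nonzero, pairwise disjoint, and orthogonal to $L_1$ and $L_2$. The class
\[
L:=L_3-\tfrac{l'}{l}L_1-\tfrac{l+l'}{l}L_2
\]
is also orthogonal to $L_1$ and $L_2$, and $-L^2=2l'(l+l')/l$. Theorem~\ref{thm:A}(b) and Bessel's
inequality yield
\[
\sum_q\frac{(m_ql'/d_2)^2}{e_q}\le\frac{2l'(l+l')}{l}.
\]
Together with \eqref{eq:eq}, this proves \eqref{eq:hodge} and (a). In case of equality, $L$ lies in the
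span of the $E_1^q$ and all $W$ vanish. On the resolution we then have
\begin{equation}
\label{eq:L3}
L_3\equiv\frac{l'}{l}L_1+\frac{l+l'}{l}L_2-\frac{l'd_2}{l}\sum_{p,q}\frac{m_q}{\alpha_qM_q}\hat E^{pq}.
\end{equation}

(b) Suppose that $C_1=C_2^{-1}$. Take an irreducible curve on the resolution that maps onto the diagonal
of $C_1\times C_2$, say with degree $\gamma$. On the diagonal, the matrix $g_1g_2$ is the scalar
$\det g_2$. So our curve has intersection number $\gamma m_q$ with $\hat E^{qq}$ and misses the other
$\hat E^{pq}$. By \eqref{eq:L3}, its intersection number with $L_3$ is
\[
\gamma d_2\Bigl(\frac{l+2l'}{l}-\frac{l'}{l}\Bigl(2+\frac{2l}{l'}\Bigr)\Bigr)=-\gamma d_2.
\]
This is impossible, since $L_3$ is nef.

(c) The ratio $l/l'$ is determined by equality in \eqref{eq:hodge}. The right side of \eqref{eq:L3} is
therefore pulled back from a class on a blow-up of $C_1\times C_2$ that depends only on $C_1$ and $C_2$.
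On a smooth surface that dominates both loops over $C_1\times C_2$, the two classes $L_3$ are thus equal
and have intersection number zero. So the two maps $x_3$ are algebraically dependent, and
Lemma~\ref{lem:loop} shows that the two decompositions of $(C_1\cdot C_2)^{-1}$ are equivalent.
\end{proof}

Each block contributes at least 1 to the sum in \eqref{eq:hodge}, and exactly 1 if and only if
$\alpha_q=m_q$ throughout the block. The reversed loop gives the same statements for $E_2$, with $\beta$
in place of $\alpha$ and with $l$ and $l'$ exchanged.

\section{Loops with two proper pairs}
\label{sec:proper}

The goal of this section is Proposition~\ref{prp:proper}, which shows that \eqref{eq:hodge} is an
equality for proper pairs. Let $\chi_i$ be $2\,\mathrm{genus}(C_i)-2$ plus the number of null points
of $C_i$.

\begin{proposition}
\label{prp:proper}
Suppose that the pairs $(C_1,C_2)$ and $(C_3,C_4)$ of a loop are proper, and let
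$\Gamma:=\Gamma(C_1,C_2)$. Then \eqref{eq:hodge} is an equality for the partition by directions, and one
of the following holds.
\begin{claims}
\item Each $C_i$ is rational with exactly two null points. The null points of $C_2$ satisfy
$\alpha_q+\beta_q=d_2$ and $\alpha_q:\beta_q=l':l$.
\item We have $l=l'$, $C_2/\Gamma\cong\P^1$ and $\chi_2=2|\Gamma|$. The null points of $C_2$ satisfy
\[
\alpha_q=\beta_q=m_q,\qquad -(E_2^q)^2=l\,m_q^2\,|\Gamma q|/d_2^2.
\]
\end{claims}
\end{proposition}

\begin{proof}
Let $\Gamma':=\Gamma(C_3,C_4)$. Put $X_i:=C_i/\Gamma$ for $i=1,2$ and $X_i:=C_i/\Gamma'$ for $i=3,4$.
Let $y_i\colon\Sigma\to X_i$ be the induced maps. By properness, each $y_i$ descends to a rational map
on $C_1\cdot C_2$. It is therefore a rational map on $C_1\times C_2$ and also on $C_3\times C_4$.
The hypothesis is invariant under the shift by two and under passing to
$(C_2^{-1},C_1^{-1},C_4^{-1},C_3^{-1})$. These symmetries preserve $l$ and $l'$ and permute the four
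indices transitively.

Let $P_i\subset X_i$ be the set of orbits of null points and $n_i:=|P_i|$. The group $\Gamma$ preserves
the images of the null points of $C_1$, whereas conjugation replaces them by their antipodes. So $n_1$
is even and positive, and the same is true of all $n_i$.

\medskip\noindent{\bf Claim 1.} {\it Each $X_i$ is rational.}

Over a null point of $C_4$ there is a prime divisor of $\Sigma$ that dominates $C_1$. By
Lemma~\ref{lem:div}(a), it lies over a point of the smooth surface $C_3\times C_4$. Its valuation thus
restricts to that of an exceptional curve of a sequence of point blow-ups \cite[Lemma~2.45]{km}.
The map $y_1$ is not constant on this rational curve. Claim~1 follows by symmetry.

Translations act freely on $G$, so $C_i\to X_i$ is unramified outside $P_i$. Hence
$\chi_i=|\Gamma|(n_i-2)$ for $i=1,2$, and likewise with $\Gamma'$ for $i=3,4$. If $n_i=2$, then
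$\chi_i=0$, so $C_i$ is rational with two null points.

\medskip\noindent{\bf Claim 2.} {\it The numbers $c_i:=\chi_i/d_i$ satisfy
\begin{equation}
\label{eq:hur}
(l+l')\,c_1-l'c_2\le l\,c_4.
\end{equation}
If equality holds and $n_2>2$, then $n_2=4$, all null points of $C_2$ have $\alpha_q=m_q$, and
$\nu_2\nu_4=0$ on every prime divisor on which $x_3$ is not constant.}

Let $Z=\{z\}\times C_4$ with $z\in C_3$ general. Let $N\subset Z$ be the set of null points of $C_4$, and
let $R:=Z\cap y_2^{-1}(P_2)$. By Lemma~\ref{lem:div}(a), we have $Z\cap y_1^{-1}(P_1)=N\cup R$.
For $i=1,2$, the degree of $y_i$ on $Z$ is
\[
f_i=|\Gamma|\,d_4\,(L_iL_3)/(d_i\,l).
\]
Near $Z$, the preimage of $P_1\times X_2\cup X_1\times P_2$ under $(y_1,y_2)$ consists of disjoint smooth
branches, which cross $Z$ transversally at the points of $N\cup R$. The pull-back of logarithmic
2-forms therefore restricts on $Z$ to a nonzero section $J$ of a line bundle of degree
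\[
\chi_4+|R\setminus N|-(n_1-2)f_1-(n_2-2)f_2.
\]
Let $R_0$ be the set of points of $R\setminus N$ at which $J\neq0$. Counting the zeros of $J$ gives
\begin{equation}
\label{eq:R0}
(n_1-2)f_1+(n_2-2)f_2\le\chi_4+|R_0|.
\end{equation}

Consider the branch through a point of $R_0$ and a prime divisor $\Delta\subset\Sigma$ above it. It lies
over null points $p\in C_1$ and $q\in C_2$, with local parameters $s$ and $t$. Put $a=\ord_\Delta s$ and
$b=\ord_\Delta t$. Since $J\neq0$, the form $d\log s\wedge d\log t$ has a nonzero residue along
$\Delta$. This means that $t^a/s^b$ is not constant on $\Delta$. Monomials in $s,t$ of equal order then
cannot cancel, so the order of a power series along $\Delta$ is the least order of its monomials.
Some entry of $g_1g_2$ contains the monomial $t^{\alpha_q}$, while $g_1g_2$ has order $\nu_2=m_qb$.
Hence $\alpha_q=m_q$.

If $n_2=2$, then $\alpha_q<d_2=m_q$ by Lemma~\ref{lem:null}(c), and so $R_0$ is empty. If $n_2\ge4$, then
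\[
|R_0|\le|R|\le n_2f_2\le2(n_2-2)f_2.
\]
In both cases \eqref{eq:R0} gives $(n_1-2)f_1-(n_2-2)f_2\le\chi_4$, which is \eqref{eq:hur}. In the second
case, equality forces $n_2=4$ and $R_0=R$, and in particular $R\cap N=\varnothing$. This proves Claim~2.

\medskip
The symmetries give three more inequalities:
\[
(l+l')c_2-l'c_1\le lc_3,\qquad (l+l')c_3-l'c_4\le lc_2,\qquad (l+l')c_4-l'c_3\le lc_1.
\]
The sum of all four is an identity, so each of them is an equality. Since $c_i\ge0$, it follows that all
$c_i$ vanish as soon as one does. Thus either all $n_i$ equal 2, or all $n_i$ equal 4.

Suppose that all $n_i=2$. The two conjugate null points of $C_2$ have the same $\alpha$ and the same
$\beta$, and $m=d_2$. Inequality \eqref{eq:hodge} for $E_1$ and for $E_2$ reads
\[
\alpha\ge d_2l'/(l+l'),\qquad \beta\ge d_2l/(l+l').
\]
By Lemma~\ref{lem:null}(d), both are equalities. This is case (a).

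Suppose that all $n_i=4$. Then $\alpha_q=m_q$ on $C_2$. By Lemma~\ref{lem:null}(c), the null points of
$C_2$ have more than two images, hence at least four. So \eqref{eq:hodge} for the partition by
directions gives $4\le2+2l/l'$.

Now consider a component of $E_2$, lying over $(q,q')\in C_2\times C_3$. By Claim~2 and its symmetric
versions, $\nu_1=\nu_4=0$ on it. By Lemma~\ref{lem:div}(c), neither $x_1$ nor $x_4$ is constant on it.
It thus dominates both $C_1\times\{q\}$ and $\{q'\}\times C_4$. Since $y_3$ is a $\Gamma$-invariant
rational map on $C_1\times C_2$, the orbit $\Gamma q$ determines $\Gamma'q'$. In the same way,
$\Gamma'q'$ determines $\Gamma q$. The group $\Gamma$ preserves kernels on $C_2$, and $\Gamma'$ preserves
images on $C_3$. So the four sets $\Gamma q\cup\Gamma'q'$ form a block partition for $E_2$, and
\eqref{eq:hodge} gives $4\le2+2l'/l$.

Consequently $l=l'$, both inequalities are equalities, and $\beta_q=m_q$. The formula for $(E_2^q)^2$ is
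Proposition~\ref{prp:hodge}(a). This is case (b).
\end{proof}

\section{The proof of Theorem I}
\label{sec:pbir}

We first treat pairs of the form $(C^{-1},C)$. For a curve or an arc $g(t)$, put $c:=g^{-1}g'$ and
\[
\tau:=\frac{\det(c,c',c'')}{|c\times c'|^2},\qquad
ds^2:=\frac{|c\times c'|^2}{|c|^4}\,dt^2,\qquad
\omega^2:=|c|^2dt^2 .
\]
The denominators do not vanish identically, because $g$ is real and not a line. All three expressions
are independent of the parameter. The spherical curve $e=c/|c|$ has arc length $s$ and geodesic
curvature $\tau\omega/ds$. For the inverse curve, $c,c',c''$ are replaced by the images of
$c,c',c''+c\times c'$ under $-\Ad g$. So inversion preserves $ds^2$ and $\omega^2$, and
\begin{equation}
\label{eq:tau}
\tau(C^{-1})=-1-\tau(C).
\end{equation}

\begin{lemma}
\label{lem:diff}
The pair $(C^{-1},C)$ is proper for every curve $C$.
\end{lemma}

\begin{proof}
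Suppose not. By Lemma~\ref{lem:loop}, there is a loop $\Sigma$ on which $x^{-1}y=z^{-1}w$ with
$x,y,z,w\in C$. Written as $zx^{-1}=wy^{-1}$, it is a loop of the same kind for $C^{-1}$.
By \eqref{eq:tau}, we may assume that $\tau\not\equiv0$.

Choose a prime divisor $\Delta\subset\Sigma$ that dominates the diagonal $x=y$. In the left
trivialization, the tangent plane of $C^{-1}\cdot C$ at $x^{-1}y$ contains $c(w)$. As we approach
$\Delta$, this plane tends to the span of $c(y)$ and $c'(y)$. If $w$ were constant on $\Delta$, then all
tangents of the plane curve $[c]$ would pass through one point, and $\tau$ would vanish. Hence $w$ is not
constant on $\Delta$, and $z=w$ there.

The Magnus expansion gives
\[
\log\bigl(g(t-\delta)^{-1}g(t+\delta)\bigr)
=2\delta\,c+\tfrac13\delta^3\,(c''+2\,c\times c')+O(\delta^5).
\]
Near a general point of the diagonal, this is an embedding into the blow-up of $G$ at $1$. The image
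deviates from the cone over $c$ at the point $2\delta c$ by $\frac13\delta^3(\tau+2)\,c\times c'$, modulo
tangential and higher order terms. The pairs $(x,y)$ and $(z,w)$ parametrize the same such sheet near a
general point of $\Delta$. With respect to a common parameter on $\Delta$, we thus have
$c(w)=\lambda\,c(y)$ for some function $\lambda$. Then $\tau(w)=\tau/\lambda$, where $\tau=\tau(y)$, and
comparing the deviations gives
\[
\tau+2=(\tau/\lambda+2)/\lambda .
\]
Therefore $\lambda\equiv1$ or $\tau(w)=-2-\tau(y)$.

If $\lambda\equiv1$, then $w=hy$ on $\Delta$ for a constant $h$ with $hC=C$. Since the sheet is embedded,
$(z,w)=(hx,hy)$ on all of $\Sigma$, so $\Sigma$ is not a loop. Hence $\lambda\not\equiv1$. In
particular, $\tau$ is not constant. Along $\Delta$, the points $y$ and $w$ have the same $ds^2$ and the
same $\tau^2\omega^2$. The irreducible algebraic curve traced by
\[
\bigl(\tau,\ ds^2/d\tau^2,\ \tau^2(\tau+1)^2\omega^2/d\tau^2\bigr)
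\]
is thus invariant under $\tau\mapsto-2-\tau$ in the first coordinate. The same argument for $C^{-1}$ and
\eqref{eq:tau} show that it is invariant under $\tau\mapsto-\tau$. It is then invariant under a
translation, so its last two coordinates are constant.

It follows that $s$ is an algebraic function on $C$. After shifting $s$, the geodesic curvature of $e$
is $1/(\kappa s)$ with a constant $\kappa\neq0$. By the Frenet equations, each linear combination $f$ of
the coordinates of $e$ satisfies
\[
\bigl(\kappa s\,(f''+f)\bigr)'+f'/(\kappa s)=0 .
\]
Expand a nonzero $f$ as a Puiseux series at a fixed place over $s=\infty$. If its leading exponent is
$a$, then the term of order $s^a$ shows that $a=-1$. But the three coordinates of $e$ are linearly
independent, so their combinations have three different leading exponents. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bir}]
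If $(C,D)$ is not proper, then Lemma~\ref{lem:loop} yields a loop $(C^{-1},C,D,D^{-1})$. By
Lemma~\ref{lem:diff}, the pairs $(C^{-1},C)$ and $(D,D^{-1})$ are proper. Proposition~\ref{prp:proper}
now contradicts Proposition~\ref{prp:hodge}(b).
\end{proof}

\section{The proof of Theorem II}
\label{sec:palg}

By Theorem~\ref{thm:bir}, Proposition~\ref{prp:proper} applies to every loop. In particular, no loop has
$C_1=C_2^{-1}$.

\begin{proposition}
\label{prp:pairs}
In every loop, $(C_1,C_2)$ is congruent to a conic pair or to a helix pair of rational ratio.
\end{proposition}

\begin{proof}
A pair congruent to $(C_1,C_2)$ is again part of a loop. We distinguish the two cases of
Proposition~\ref{prp:proper}.

(a) Place the null points of $C_2$ at $t=0$ and $t=\infty$. Since $\SO$ acts transitively on $\P^1$, we
may assume that $g_2(0)=\mathrm{diag}(1,0)$. Then $g_2(\infty)=\mathrm{diag}(0,1)$. The entries are
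polynomials of degree at most $d_2=\alpha+\beta$. By Lemma~\ref{lem:null}(d), the lower left and upper
right entries are nonzero multiples of $t^\alpha$ and $t^\beta$. The determinant is a multiple of
$t^{d_2}$, and hence so is the product of the diagonal entries. Therefore
\[
g_2(t)=\mathrm{diag}(1,t^\alpha)\,b\,\mathrm{diag}(1,t^\beta)
\]
with a constant matrix $b$ that has no zero entry. After rescaling $t$, we may take $b$ to be a real
point. Its Euler angles show that $C_2$ is a right translate of some $B_\sigma$ with
$r=\beta/\alpha=l/l'$.

The kernels at the null points of $C_1$ are the images at those of $C_2$. The same argument for
$C_1^{-1}$ shows that $C_1$ is a left translate of some $A_\rho$ with the same $r$. The curve
$A_\rho^{-1}$ is a right translate of $B_\rho$, so $\rho\neq\sigma$.

(b) Let $\Gamma'':=\Gamma(C_2,C_3)$. The reversed loop is also in case (b), because $\chi_2>0$. Hence
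\[
|\Gamma''|=|\Gamma|,\qquad -(E_1^q)^2=l\,m_q^2\,|\Gamma''q|/d_2^2 .
\]
As $E_1^q+E_2^q$ is a multiple of a fiber, we have $(E_1^q)^2=(E_2^q)^2$. So the stabilizers of $q$ in
$\Gamma$ and in $\Gamma''$ have the same order.

The two groups act on $C_2$ from opposite sides, so they commute. They intersect trivially in
$\operatorname{Aut}C_2$: if $hg_2=g_2h'$ with $h'\neq1$, then $g_2$ maps a fixed point of $h'$ to a fixed
point of $h$, contrary to Lemma~\ref{lem:null}(a). The stabilizer of a point of a smooth curve in a finite
group of automorphisms is cyclic, and has only one subgroup of each order. Thus both stabilizers are
trivial. So $C_2\to C_2/\Gamma\cong\P^1$ is unramified. We conclude that $\Gamma=1$ and that
$C_2\cong\P^1$ has four null points $q_1,\dots,q_4$.

Lemma~\ref{lem:null}(d), applied to conjugate points, gives $m_{q_i}\le d_2/2$. These four numbers add up
to $2d_2$, so they all equal $m:=d_2/2$. By the same lemma, $w_{q_i}g_2k_{q_4}$ is a nonzero multiple of
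$(t-q_i)^m(t-q_4)^m$ for $i=1,2,3$. The three covectors $w_{q_i}$ are linearly dependent, and hence so
are the three powers $(t-q_i)^m$. This forces $m=1$.

Thus $C_2$ is a conic with four distinct null points, and by symmetry so is $C_1$. We translate $C_1$ on
the left and $C_2$ on the right into the plane of pure quaternions. A null point of this plane is a
nilpotent matrix, so it is determined by its kernel, which equals its image. Hence $C_1$ and $C_2$ meet
the absolute conic $x_1^2+x_2^2+x_3^2=0$ in the same four points. After a rotation to principal axes,
$(C_1,C_2)=(Q_\lambda,Q_\mu)$. Finally $\lambda\neq\mu$, since $Q_\lambda^{-1}=Q_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg} and Corollary~\ref{cor:torelli}]
A second decomposition of $A\cdot B$ gives a loop with $(C_1,C_2)=(A,B)$. It is unique up to equivalence
by Proposition~\ref{prp:hodge}(c), and $(A,B)$ is as stated by Proposition~\ref{prp:pairs}.
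Examples~\ref{exm:conic} and \ref{exm:helix} give the converse. No loop starts with $(C^{-1},C)$, so this
is the only decomposition of $C^{-1}\cdot C$, which proves the corollary.
\end{proof}

\section{The proof of Theorem III}
\label{sec:pana}

We keep the hypotheses of Theorem~\ref{thm:ana} and move the base point freely. The arcs
$(g_1,\dots,g_4):=(A,B,D^{-1},C^{-1})$ have product 1. As in Lemma~\ref{lem:loop}, the parameters of
neighboring arcs are independent. So the hypotheses are invariant under cyclic shifts and reversal.

The parameters $s$ and $v$ are independent too. Otherwise, for every $s$, the vector $A^{-1}A'(s)$ would
be the left component of a Killing field tangent to $B$. These fields form a space of dimension at most
one, since a nonzero one that vanishes on $B$ forces $B$ into a line. Then $A$ would lie in a line.

Put $a:=A^{-1}A'$, $b:=B'B^{-1}$ and $\delta:=D^{-1}D'$. Define $\varphi$ and $\psi$ by requiring that
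\[
U:=\partial_s-\psi\,\partial_t\quad\text{and}\quad V:=\partial_t-\varphi\,\partial_s
\]
satisfy $Uu=Vv=0$. Then $\varphi\psi\neq1$, and
\[
C'C^{-1}\parallel\Ad(A)(b-\varphi a),\qquad \delta\parallel\Ad(B^{-1})(a-\psi b).
\]
These directions depend only on $u$ and on $v$, respectively. This means that
\begin{equation}
\label{eq:pde}
(U+a\times)(b-\varphi a)\parallel b-\varphi a,\qquad (V-b\times)(a-\psi b)\parallel a-\psi b .
\end{equation}
Conversely, let $(\varphi,\psi)$ solve \eqref{eq:pde} with $\varphi\psi\neq1$, and let $u,v$ be first
integrals of $U,V$. Put $g=AB$. The two sides of the identity
$\partial_v(g_ug^{-1})=\Ad(g)\,\partial_u(g^{-1}g_v)$ are multiples of independent vectors. So both
vanish, and $g$ is a product of a function of $u$ and a function of $v$.

The components of both conditions \eqref{eq:pde} along $a\times b$ read
\begin{equation}
\label{eq:lin}
\varphi\det(a,b,a')+\psi\det(a,b,b')=|a\times b|^2.
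\end{equation}
If one determinant vanishes identically, then all $a(s)$ and $b(t)$ lie in one plane, and the other
determinant vanishes too. So neither vanishes identically.

We parametrize the arcs by arc length. Let $K_i$, $K_i^-$, $K_i^+$ and $K_i^0$ be the differential fields
generated over $\C$ by the entries of $g_i$, of $g_i'g_i^{-1}$, of $g_i^{-1}g_i'$, and by the curvature
and torsion of $g_i$, respectively. Put $K:=K_1^+K_2^-$.

\begin{lemma}
\label{lem:finite}
The functions $\varphi$ and $\psi$ are algebraic over $K$. So are the partial derivatives of $u$ and $v$,
the vectors $\Ad(B)\,\delta^{(n)}$ for $n\ge0$, and the elements of $K_3^0$.
\end{lemma}

\begin{proof}
The second sentence follows from the first by normalizing $b-\varphi a$ and $a-\psi b$ and
differentiating.

Eliminating $\psi$ by \eqref{eq:lin}, we can solve \eqref{eq:pde} for $\varphi_s$ and $\varphi_t$ as
rational functions of $\varphi$ over $K$. Suppose that $\varphi$ is transcendental over $K$. Then the
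integrability condition holds identically. By the Frobenius theorem there are real analytic solutions
$\varphi_\varepsilon$ with $\varphi_0=\varphi$ and $\partial_\varepsilon\varphi_\varepsilon\neq0$.
They give decompositions $(C_\varepsilon,D_\varepsilon)$ of our surface. Every algebraic differential
equation over $K$ for $\varphi$ is an identity in $\varphi$, and so also holds for $\varphi_\varepsilon$.
Therefore:
\begin{equation}
\label{eq:same}
\text{the curvature and torsion of $C_\varepsilon$ satisfy all algebraic ODEs that those of $C$ satisfy.}
\end{equation}

Put $c:=C^{-1}C'$, $d:=D'D^{-1}$, $\zeta:=C^{-1}\partial_\varepsilon C$ and
$\eta:=-(\partial_\varepsilon D)D^{-1}$. Then $\partial_\varepsilon c=\zeta'+c\times\zeta$.
By \eqref{eq:lin} for the pair $(C,D)$, the tangent planes of the surface cross the cone over
$C'C^{-1}$ transversally. Their intersection with this cone determines $\varphi$. The cone must
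therefore move to first order in $\varepsilon$, and hence
\begin{equation}
\label{eq:nontrivial}
\zeta\text{ is not congruent to a constant vector modulo }c .
\end{equation}

The surface itself does not move, so $\det(c,d,\zeta(u))=\det(c,d,\eta(v))$. This function thus equals
$\Phi(c,d)$ for a bilinear form $\Phi$ on $\operatorname{span}(c)\times\operatorname{span}(d)$. The two
spans are not the same plane. By \eqref{eq:nontrivial}, $\Phi$ does not extend to a skew form on $\R^3$.
If $\operatorname{span}(d)=\R^3$, then $\Phi(c,c)=0$, and symmetrically for $d$. So if exactly one span
were a plane, then $\Phi$ would extend to a skew form. This leaves two cases:
\begin{enumerate}[label=(\roman*),itemsep=0pt,topsep=2pt]
\item both spans are $\R^3$, and $c$ lies on the nondegenerate quadratic cone $\Phi(c,c)=0$;
\item the spans are two distinct planes.
\end{enumerate}
The same alternative holds for all small $\varepsilon$, and by \eqref{eq:same} the case does not change.

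In case (i), write $c=e(x)/F(x)$, where $e$ is a quadratic polynomial and $x$ is the parameter of $C$.
Up to a constant factor and a constant vector, $\zeta\equiv e'$ modulo $e$. Since the cone stays quadratic,
$F\det(e,e',e'')+|e\times e'|^2$ is a quadratic form in $e$. So $F$ is a binary quartic.

In case (ii), choose an oriented orthonormal basis such that $c=e/F(x)$ with $e=e_1+xe_2$, and such that
$\operatorname{span}(d)$ is spanned by $e_2$ and $n=\cos\vartheta\,e_1+\sin\vartheta\,e_3$. Here
$\sin\vartheta\neq0$. The form $\Phi$ is unique up to scaling and skew forms, so we may take
$\zeta\equiv xn$ modulo $e$. Since the cone stays flat, $F\sin\vartheta-x^2\cos\vartheta$ is linear in
$x$.

In both cases $c$ is rational in $x$, so $K_4^0$ has transcendence degree at most one. By
\eqref{eq:same}, each $C_\varepsilon$ has the same curvature and torsion as $C$ up to a shift of arc
length. So it is the image of $C$ under an isometry. Hence there are a constant vector $Y$ and a function
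$\mu$ such that
\begin{equation}
\label{eq:par}
z:=\zeta-Y-\mu e\quad\text{satisfies}\quad Fz'+e\times z=0,
\end{equation}
where now $\zeta=e'$ or $\zeta=xn$. In particular, $|z|^2$ is constant.

In case (ii), put $w:=(x\sin\vartheta-Y\cdot e_3)/F$. The first two components of \eqref{eq:par} are
$\mu'=\cos\vartheta+xw$ and $x\mu'+\mu+w=0$. They imply
\[
(1+x^2)w'+3xw+2\cos\vartheta=0.
\]
A rational solution has no finite poles, and comparing leading terms excludes nonzero polynomials.
As $w$ is rational and nonzero, this is a contradiction.

In case (i), we write \eqref{eq:par} in the basis $e,e',e''$ and see that $F\mu$ and $F\mu'$ are
polynomials. So $z$ is rational, and at a pole of $z$ the order of $F$ exceeds the order of the pole.
The real vector $z$ has constant length and is not constant, by \eqref{eq:nontrivial}. It therefore has a
pair of conjugate poles. These are simple, and they are double zeros of $F$. Moving them to $0$ and
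$\infty$, we get
\[
F=\text{const}\cdot x^2,\qquad e=f_0+f_1x+f_2x^2,\qquad z=-\mu_0f_0/x+z_0+(2-\mu_0)f_2x,
\]
with $\mu_0\neq0,2$. Since $|z|^2$ is constant, $f_0$ and $f_2$ are isotropic and $z_0$ is parallel to
$f_0\times f_2$. The coefficient of $x$ in \eqref{eq:par} gives $2f_0\times f_2+f_1\times z_0=0$. Taking
the inner product with $f_0\times f_2$, we find $f_0\cdot f_2=0$. This is impossible for independent
isotropic vectors in $\C^3$.
\end{proof}

\begin{lemma}
\label{lem:cone}
Let $b(t)$ be a real analytic curve in $\R^3$ that is not contained in a line. Let $Y\subset\C^3$ be an
irreducible variety with dense real points such that no plane contains both $Y$ and $b$. Suppose that
for general $x\in Y$ there is a vector $W$ with
\[
\det(x\times b-W,\ b-x,\ b')=0\quad\text{for all }t.
\]
Then $\dim Y\le1$.
\end{lemma}

\begin{proof}
Suppose that $\dim Y\ge2$. First assume that $b$ is not planar, and choose $t_0$ with
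$\det(b',b'',b''')\neq0$. The osculating plane at $t_0$ contains a direction $\hat x$ at infinity of $Y$.
For all $x\in Y$, the three components of $(b-x)\times b'$ and its inner product with $x\times b$ are
linearly dependent functions of $t$. Let $x$ tend to infinity in the direction $\hat x$, using a basis
that contains $x$. In the limit, $\hat x\cdot(b\times b')$, two components of $\hat x\times b'$, and
$(\hat x\times b)\cdot(\hat x\times b')$ are linearly dependent. This says that the projection of $b$ to
$\C^3/\C\hat x$ is tangent to a nonzero affine vector field
\[
w\mapsto\alpha\,\hat x\times w+\beta w+W_0.
\]
The projection has an inflection or a cusp at $t_0$. At a regular point of an affine field, an integral
curve is smooth, and it has an inflection only if it is a line. So the field vanishes at the image of
$t_0$, and its linear part preserves the tangent line there. This line is the image of the osculating
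plane, which is real and does not contain its normal vector. Hence $\alpha=0$. But then the projection
is a line, which is a contradiction.

Now let $b$ lie in the plane $x_3=h$. Write $x=(x_\perp,x_3)$, and let $J$ be the rotation of the plane
by a right angle. Project the field $w\mapsto x\times w-W$ from $x$ into the plane. Up to a factor, and
modulo translations and homotheties, this gives the projective vector field
\[
w\mapsto(Jx_\perp\cdot w)(w-x_\perp)+x_3(x_3-h)\,Jw .
\]
The full field is tangent to $b$. The five coefficients that remain modulo translations and homotheties
span the same space as the functions
\[
x_1,\quad x_2,\quad x_1x_2,\quad x_1^2-x_2^2,\quad x_3(x_3-h)+\tfrac12|x_\perp|^2 .
\]
It is classical that the projective fields tangent to a plane curve other than a line form a space of
dimension 3 for a conic, and of dimension at most 1 otherwise. So these five functions span at most three
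dimensions on $Y$. The first four are independent on $\C^2$. Thus $Y$ is a vertical cylinder over a plane
curve, on which they span at most two dimensions.

If $x_1$ and $x_2$ were linearly independent on this curve, then both $(x_1\pm\ii x_2)^2$ would be linear
on it, and the curve would be bounded. So it is a line through the origin, and the five functions span
three dimensions. Then $b$ is a conic with two independent affine tangent fields, one of which has linear
part $J$ plus a scalar. The latter field forces $b$ to be a circle. A circle has only one affine tangent
field up to scaling, so we have a contradiction.
\end{proof}

The next proof uses the Reidemeister closure condition from web geometry \cite{bb}.

\begin{lemma}
\label{lem:trdeg}
All the fields $K_i^\pm$ have transcendence degree one.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite} and its reversed version, $K_1^+K_2$ and $K_3^-K_2$ have the same algebraic
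closure. Choose $n$ such that $\delta$ and $v_t$ are algebraic over $K_2(a,\dots,a^{(n)})$. The algebraic
closure of this field is stable under $\partial_t$, and $\delta^{(k+1)}=\partial_t\delta^{(k)}/v_t$. So it
contains $K_3^-$, and hence also $K_1^+$. Functions of independent variables generate linearly disjoint
fields. Thus $K_1^+$ and $K_3^-$ have the same finite, positive transcendence degree. Suppose that it is
at least two.

Choose finite tuples $x(s)$, $y(t)$, $z(v)$ from $K_1^+$, $K_2$, $K_3^-$ such that $K_1^+$ is algebraic
over $\C(x)$, $K_3^-$ is algebraic over $\C(z)$, and $x$ and $z$ are algebraic over each other over
$\C(y)$. Let $\mathcal X,\mathcal Y,\mathcal Z$ be the Zariski closures of these three analytic curves.
Near a general base point $(x_0,y_0)$ we have $z=f_y(x)$, where the
$f_y\colon\mathcal X\to\mathcal Z$ are local biholomorphisms given by algebraic functions of $(x,y)$.
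The derivatives $x'$ and $z'$ extend to algebraic direction fields on $\mathcal X$ and $\mathcal Z$.
By Zariski density, every $f_y$ maps the first field to the second.

Consider those $(y_1,y_2,y_3)$ near $(y_0,y_0,y_0)$ for which
\[
f:=f_{y_3}^{-1}\circ f_{y_2}\circ f_{y_0}^{-1}\circ f_{y_1}
\]
fixes $x_0$. They form a germ defined by algebraic functions, and each such $f$ preserves the integral
curve through $x_0$. If the value of $f$ at some point of this curve varied on the germ, then the curve
would contain an algebraic arc. But it is Zariski dense in $\mathcal X$ and $\dim\mathcal X\ge2$.
So $f$ is the identity on this curve.

Define $h_t$ by $v(h_t(s),t_0)=v(s,t)$. We have shown that $h_{t_2}\circ h_{t_1}=h_{t_3}$ whenever both
sides agree at $s_0$. As $v_t\neq0$, the maps $h_t$ form a local one-parameter group. We may therefore
change the three parameters so that $v=s+t$. With respect to the new parameters $\varphi=1$, and
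\eqref{eq:pde} gives
\begin{equation}
\label{eq:cone}
\det(a\times b-a',\ b-a,\ b')=0 .
\end{equation}

Recall that $C'C^{-1}$ is parallel to $\Ad(A)(b-a)$. If $b$ lies in a line, then the cone over $C'C^{-1}$
is flat. By \eqref{eq:tau}, the cones over $C'C^{-1}$ and $C^{-1}C'$ are not both flat. After reversing if
necessary, we may thus assume that $b$ does not lie in a line. Moreover, no affine plane contains both
$a$ and $b$. Otherwise $\Ad(A)$ would map a fixed plane to a fixed plane, and $A$ would lie in a line.

For general $s$, the vectors $(b-a)\times b'$ therefore span $\R^3$. So \eqref{eq:cone} expresses $a'$ as
a rational function of $a$, and $K_1^+$ is algebraic over $\C(a)$. The Zariski closure $Y$ of $a$ thus has
dimension at least two, which contradicts Lemma~\ref{lem:cone}. The other fields are covered by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ana}]
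Up to finite extensions, $K_i^-$ and $K_i^+$ are generated over $K_i^0$ by the Frenet frame of $g_i$ in the
two trivializations, and $g_i$ is the quotient of these two frames. If $K_i^0\neq\C$, then $g_i$ is
algebraic by Lemma~\ref{lem:trdeg}. If $K_i^0=\C$, then $g_i$ is a helix $e^{\theta X}b\,e^{\theta Y}$ with
$X,Y\neq0$. If all four arcs are algebraic, then they lie in a loop, and Proposition~\ref{prp:pairs}
concludes the proof.

Assume from now on that some arc is not algebraic. Then no two neighbors are both algebraic. Otherwise
the other two arcs would sweep out an algebraic surface. One of them is Zariski dense in a Clifford torus,
so the other would move this torus into a fixed one by translations, and would lie in a line.

Suppose that $B=e^{r_1t\qi}\,b\,e^{-r_2t\qi}$ with $r_1/r_2$ irrational. Then $e^{\ii r_2t}$ is
transcendental over $K$. By Lemma~\ref{lem:finite}, we have $\delta=\Ad(e^{r_2t\qi})\tilde\delta$ with
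$\tilde\delta$ algebraic over $K$. Here $\tilde\delta$ is not parallel to $\qi$, so $\delta$ is not
algebraic over $K$. By Lemma~\ref{lem:trdeg}, $\delta$ traces an algebraic curve. This curve contains the
orbit of $\tilde\delta$ under all rotations about $\qi$, so it is a circle with axis $\qi$. The field
$K_3^0$ is algebraic over both $K$ and $\C(\delta)$, and therefore equals $\C$. Hence $g_3$ is a helix
that shares its axis with $B$.

By symmetry, all four arcs are helices, and neighbors share an axis. After a congruence and a rescaling of
the parameters,
\[
g_j=e^{r_{j-1}\theta_j\qi}\,b_j\,e^{-r_j\theta_j\qi}\qquad(j=1,\dots,4)
\]
with nonzero $r_0,\dots,r_4$, where no $b_j$ preserves the axis $\R\qi$. Put
$\phi_j:=r_j(\theta_{j+1}-\theta_j)$ for $j\le3$ and $\phi_4:=r_0\theta_1-r_4\theta_4$. Then
\[
b_1e^{\phi_1\qi}\,b_2e^{\phi_2\qi}\,b_3e^{\phi_3\qi}\,b_4e^{\phi_4\qi}=1 .
\]
This is the equation of a spherical four-bar linkage, whose solutions form an algebraic curve in the
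coordinates $e^{2\ii\phi_j}$. So the linear map $\theta\mapsto\phi$ is not injective, which means
$r_4=r_0$. Hence $\sum\phi_j/r_j=0$ on an arc of this curve, and no $\phi_j$ is constant on it.

A linear combination of the forms $d\phi_j$ vanishes exactly when the same combination of the divisors of
the functions $e^{2\ii\phi_j}$ vanishes. So these relations are defined over $\mathbb Q$. We can therefore
approximate $(r_j)$ by rational tuples for which $\sum\phi_j/r_j$ is constant on the same arc. After we
absorb this constant into $b_4$, each such tuple defines a loop of algebraic helices with the same $b_1$
and $b_2$.

By Proposition~\ref{prp:pairs}, the first two curves of this loop are congruent to a helix pair. This says
that $|r_0|=|r_2|$ and that the angles $\rho$ and $\sigma$ differ. These angles depend only on $b_1$, $b_2$
and the signs of the $r_j$. Both conditions thus pass to the original tuple, and $(A,B)$ is congruent to a
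pair of arcs of a helix pair. The same holds for $(C,D)$ by symmetry.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{abs}
V.E. Adler, A.I. Bobenko and Yu.B. Suris.
Geometry of Yang--Baxter maps: pencils of conics and quadrirational mappings.
\emph{Comm. Anal. Geom.}, 12:967--1007, 2004.

\bibitem{theta}
D. Agostini, T.\"O. \c{C}elik, J. Struwe and B. Sturmfels.
Theta surfaces. arXiv:2001.11385, 2020.

\bibitem{bb}
W. Blaschke and G. Bol.
\emph{Geometrie der Gewebe}. Springer, 1938.

\bibitem{abc}
T. Duarte Guerreiro, Z. Li and J. Schicho.
Classification of higher mobility closed-loop linkages.
\emph{Ann. Mat. Pura Appl.}, 2022.

\bibitem{fds}
T.A. Ferreira and J.P. dos Santos.
Rigidity of translation surfaces in the three-dimensional sphere $\mathbb S^3$.
arXiv:2507.19646, 2025.

\bibitem{fls}
J. Frischauf, N. Lubbes and H.-P. Schr\"ocker.
Bivariate quaternionic factorizations and surfaces that decompose into two circles.
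arXiv:2608.11887, 2026.

\bibitem{fulton}
W. Fulton.
\emph{Intersection theory}. Springer, second edition, 1998.

\bibitem{gl14}
A. Glutsyuk.
On quadrilateral orbits in complex algebraic planar billiards.
\emph{Mosc. Math. J.}, 14:239--289, 2014.

\bibitem{gl17}
A. Glutsyuk.
On 4-reflective complex analytic planar billiards.
\emph{J. Geom. Anal.}, 27:183--238, 2017.

\bibitem{hanhou}
X. Han and Z. Hou.
Translation surfaces in Lie groups with constant Gaussian curvature.
arXiv:2211.06616, 2022.

\bibitem{hart}
R. Hartshorne.
\emph{Algebraic geometry}. Springer, 1977.

\bibitem{bonds}
G. Heged\"us, J. Schicho and H.-P. Schr\"ocker.
The theory of bonds: a new method for the analysis of linkages.
\emph{Mech. Mach. Theory}, 70:407--424, 2013.

\bibitem{karger}
A. Karger.
Two-parametric motions in $E_3$.
\emph{Apl. Mat.}, 32:96--119, 1987.

\bibitem{koe11}
G. Koenigs.
Sur les mouvements de Ribaucour d\'ecomposables.
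\emph{J. Math. Pures Appl.} (6), 7:349--352, 1911.

\bibitem{koe13}
G. Koenigs.
Sur les mouvements doublement d\'ecomposables et sur les surfaces qui sont le lieu de deux familles de
courbes \'egales.
\emph{C. R. Acad. Sci. Paris}, 157, 1913.

\bibitem{km}
J. Koll\'ar and S. Mori.
\emph{Birational geometry of algebraic varieties}. Cambridge University Press, 1998.

\bibitem{lie}
S. Lie.
Bestimmung aller Fl\"achen, die in mehrfacher Weise durch Translationsbewegung einer Kurve erzeugt werden.
\emph{Arch. Math. Naturvid.}, 7:155--176, 1882.

\bibitem{lubbes}
N. Lubbes.
Translational and great Darboux cyclides.
\emph{C. R. Math. Acad. Sci. Paris}, 362:413--448, 2024.

\bibitem{mumford}
D. Mumford.
The topology of normal singularities of an algebraic surface and a criterion for simplicity.
\emph{Publ. Math. IH\'ES}, 9:5--22, 1961.

\bibitem{poli}
L. Poli.
Sur les propri\'et\'es infinit\'esimales des mouvements \`a deux param\`etres.
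\emph{Ann. Fac. Sci. Toulouse} (3), 26:187--302, 1934.

\bibitem{sk}
M. Skopenkov and R. Krasauskas.
Surfaces containing two circles through each point.
\emph{Math. Ann.}, 373:1299--1327, 2019.

\end{thebibliography}

\end{document}
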